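\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\begin{document}

\title{Critical ultrasound attenuation and dispersion in pure and structurally
disordered Ising-like systems in the three-loop approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Critical ultrasound propagation in three-dimensional Ising-like systems with
quenched point defects is considered. Above the transition, the scaling
functions of the attenuation and of the velocity dispersion are calculated to
three loops, one order beyond the existing results. An exact identity reduces
the calculation to elementary functions and one dynamic integral, which is
brought to a single quadrature. The published two-loop impurity term is
corrected. Below the transition, the relaxation mechanism is obtained with all
its one-loop thermal and impurity corrections. Universal amplitudes of the
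hydrodynamic region are derived. The attenuation amplitude above the transition
equals $1/8$ through two loops. The three-loop term is its first correction,
and it gives the estimates $0.117$ for a pure system and $0.105$--$0.109$ for a
disordered one.
\end{abstract}

\maketitle

\section{Introduction}

Near a continuous phase transition, a sound wave modulates the local distance
from the critical point. The order parameter follows with a delay, so the wave
is damped and its velocity depends on frequency. Both effects are governed by a
four-spin response function, the frequency-dependent specific heat. In the
ordered phase, the relaxation of the mean magnetization \cite{LK} adds to the
effect of fluctuations. For pure Ising-like systems, the scaling functions are
known in low orders of the $\varepsilon$ expansion
\cite{IS,DS,Pawlak91,Pawlak23}.

Quenched point defects change the universality class of these systems
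\cite{Harris}. Their acoustic effect was first studied by Pawlak and Fechner
\cite{PF} in the lowest order of the $\varepsilon$ expansion. Prudnikov,
Prudnikov, and Nosikhin \cite{PPN}, continuing Ref.~\cite{PP05}, gave two-loop
scaling functions directly in $d=3$. These were later extended, at the same
order, to correlated defects \cite{PP09}. The dynamic response of the order
parameter itself was studied in Refs.~\cite{CMPV03,CPV08}. We know of no
three-loop calculation of the acoustic scaling functions, with or without
defects.

The two-loop description is insufficient for several reasons. It contains no
term in which the impurity vertex and the four-spin vertex act together. As
shown below, it gives the same universal attenuation amplitude for pure and
disordered systems. Moreover, we do not reproduce the impurity term of
Ref.~\cite{PPN}, and the ordered-phase formula of that work lacks the leading
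relaxation pole.

In this work, the acoustic response above $T_c$ is calculated to three loops at
arbitrary reduced frequency, Eqs.~(\ref{main}) and (\ref{Phi}). The complete
one-loop response below $T_c$ is given by Eq.~(\ref{low}). The starting point
is the variational characterization of relaxation functions, familiar from
kinetic Ising models \cite{Halperin}. Here its remainder is kept and evaluated.

\section{The model}

We use the model of Ref.~\cite{PPN}, in which the strain couples to $S^2$, and
work to leading order in this coupling. The spin subsystem has the Hamiltonian
\begin{equation}
H=\int d^3x\left[\frac12(\nabla S)^2+\frac12(r_0+\psi)S^2+\frac{u_0}{4!}S^4\right],
\qquad \overline{\psi(x)\psi(x')}=v_0\,\delta(x-x').
\end{equation}
The bar denotes the average over the Gaussian defect field $\psi$. The dynamics
is relaxational, with unit kinetic coefficient and generator
\begin{equation}
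{\cal L}=\int d^3x\left[\frac{\delta H}{\delta S}\frac{\delta}{\delta S}
-\frac{\delta^2}{\delta S^2}\right].
\end{equation}
Let $(A,B)$ be the thermal covariance in a given sample. Then ${\cal L}$ is
symmetric, and $(f,{\cal L}f)=\langle\int(\delta f/\delta S)^2\rangle$.

For wavelengths much larger than the correlation length $\xi$, the attenuation
coefficient $\alpha_s$ and the velocity $c$ are given by \cite{IS,Pawlak23}
\begin{gather}
\alpha_s=\frac{w_0\omega}{2c^3}\,{\rm Im}\,\chi(-i\omega),\qquad
c^2(\omega)=c_0^2-w_0\,{\rm Re}\,\chi(-i\omega),\label{ac}\\
\chi(s)=\frac1{\cal V}\,
\overline{\Bigl({\cal E},\frac{\cal L}{{\cal L}+s}\,{\cal E}\Bigr)},\qquad
{\cal E}=\frac12\int d^3x\,S^2 .
\end{gather}
Here $w_0$ is proportional to the squared striction constant, ${\cal V}$ is the
volume, and $C=\chi(0)$ is the specific heat. We calculate at $s>0$ and
continue analytically.

Let $R(s)$ be the averaged response of the magnetization to a uniform field,
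and let $t_c=-R'(0)/R(0)$ be its relaxation time. With $C'=\xi\,dC/d\xi$, we
define above $T_c$
\begin{equation}
\Phi(Y)=\frac{\chi(0)-\chi(Y/t_c)}{C'},\qquad
\phi(y)=-\frac{{\rm Im}\,\Phi(-iy)}{y},\qquad f(y)={\rm Re}\,\Phi(-iy).
\end{equation}
For $y=\omega t_c$, Eq.~(\ref{ac}) gives
$\alpha_s=w_0\omega^2t_cC'\phi(y)/2c^3$ and
$c^2(\omega)-c^2(0)=w_0C'f(y)$. The background specific heat and all
nonuniversal scale factors cancel in $\Phi$.

\subsection{Reduction to static diagrams}

For any functional $F$ of the spin field, put
${\cal R}={\cal E}-F-{\cal L}F/s$. Then
\begin{equation}\label{id}
\Bigl({\cal E},\frac{\cal L}{{\cal L}+s}{\cal E}\Bigr)
=({\cal E}-F,{\cal E}-F)+\frac{(F,{\cal L}F)}{s}
-\Bigl({\cal R},\frac{s}{s+{\cal L}}{\cal R}\Bigr),
\end{equation}
as is seen by expanding the last term. Let $G$ be the exact static propagator
of a given sample at $T>T_c$. In operator notation, we choose
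\begin{equation}
\sigma=\frac s2,\qquad \hat G=(G^{-1}+\sigma)^{-1},\qquad
D=G\hat G=\frac{G-\hat G}{\sigma},\qquad F=\frac\sigma2\,S\hat GS .
\end{equation}
Since $1-\sigma\hat G=G^{-1}\hat G$, the first two terms of Eq.~(\ref{id})
equal $\frac12{\rm Tr}D-\frac14\Gamma_4[D,D]$. Here $\Gamma_4$ is the static
four-point vertex, and
\begin{equation}\label{G4}
\Gamma_4[D,D]=u_0\int_x D_{xx}^2-\frac{u_0^2}{2}\int_{xy}D_{xx}G_{xy}^2D_{yy}
-u_0^2\int_{xy}D_{xy}^2G_{xy}^2+O(u_0^3).
\end{equation}

With Wick ordering relative to $G$, we have
$\delta H/\delta S=G^{-1}S+\frac{u_0}{6}{:}S^3{:}+O(u_0^2)$. The part of
${\cal R}$ that comes from $G^{-1}S$ cancels. Up to a constant,
\begin{equation}
{\cal R}=-\frac{u_0}{12}\int_x\left[{:}(\hat GS)_xS_x^3{:}
+3D_{xx}\,{:}S_x^2{:}\right]+O(u_0^2).
\end{equation}
Thus the remainder in Eq.~(\ref{id}) is $O(u_0^2)$ for any defect
configuration. A term $u_0^iv_0^j$ has $i+j+1$ loops. At three loops, the
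remainder may therefore be evaluated in the pure Gaussian theory.

We define the mass by $m^{-2}=R(0)$ and use units with $m=1$. We write
\begin{gather}
U=\frac{u_0}{4\pi m},\quad V=\frac{v_0}{4\pi m},\quad
\kappa=V^2-UV+\frac{U^2}{6},\quad \ell=\ln\frac43,\nonumber\\
\mu=\sqrt{1+\sigma},\quad P=\frac1{1+\mu},\quad
E_k=k^2+1,\quad g_k=\frac1{E_k},\quad \hat g_k=\frac1{E_k+\sigma},
\end{gather}
and $\int_k=\int d^3k/(2\pi)^3$. In the Gaussian theory, a Wick monomial is an
eigenfunction of ${\cal L}$ with eigenvalue $\sum_iE_i$. The remainder per unit
volume is then
\begin{equation}\label{X}
\frac{u_0^2}{8}D_{xx}^2\int_k\sigma g_k^2\hat g_k
+\frac{u_0^2\sigma}{48(4\pi)^3}X(\sigma),\qquad
X=(4\pi)^3\!\int\frac{g_1g_2g_3g_4\,(\sum_i\hat g_i)^2}{\sum_iE_i+2\sigma},
\end{equation}
where the four momenta sum to zero. The first term combines with the second
term of Eq.~(\ref{G4}), because $g^2(1-\sigma\hat g)=g\hat g$. With
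$\chi_1=\frac12\overline{D_{xx}}$ and $\delta D=D-\overline D$, we obtain
through three loops
\begin{equation}\label{master}
\chi=\chi_1-u_0\chi_1^2+u_0^2\chi_1^3-\frac{u_0}{4}\overline{(\delta D_{xx})^2}
+\frac{u_0^2}{4}\int d^3x\,D(x)^2G(x)^2-\frac{u_0^2\sigma X}{48(4\pi)^3}.
\end{equation}
Every term except the last is a static diagram with masses $1$ and $\mu$.

\subsection{Scaling functions above the transition}

In $d=3$, the free lines are $G(x)=e^{-x}/4\pi x$ and
$\hat G(x)=e^{-\mu x}/4\pi x$, so the static diagrams are elementary
(cf.\ Ref.~\cite{Rajantie}). To the required order,
\[
G^{-1}=-\nabla^2+r_0+\psi+\frac{u_0}{2}G_{xx}-\frac{u_0^2}{6}G_{xy}^3 .
\]
The fluctuating part of the potential $\psi+u_0G_{xx}/2$ has the covariance
$v_0\delta(x)-u_0v_0G(x)^2$. Its third cumulant is $O(u_0v_0^2)$ and first
enters $\chi$ at four loops. We average $\hat G$ and eliminate $r_0$ by the
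condition $m=1$. This gives
\begin{gather}
\overline{\hat G}^{\,-1}(k)=k^2+\mu^2+V\Delta-\Sigma_2(k;\sigma)+\Sigma_2(0;0),
\label{Dyson}\\
\Delta=4\pi\,\overline{(G-\hat G)_{xx}},\qquad
\Sigma_2(x;\sigma)=v_0^2\hat G^3-u_0v_0G^2\hat G+\frac{u_0^2}{6}G^3 .\nonumber
\end{gather}
Next we integrate $\overline{\hat G}(k)$ over $k$. The Fourier transform of
$\hat g_k^2$ is $e^{-\mu x}/8\pi\mu$, and
$\int_0^\infty(e^{-3x}-e^{-Ax})\,dx/x=\ln(A/3)$. Hence
\begin{equation}
\Delta=\sqrt{\mu^2+V\Delta}-1+h(\mu)-h(1),\qquad
h=\frac1{2\mu}\left[V^2\ln\frac{4\mu}{3}-UV\ln\frac{2+2\mu}{3}
+\frac{U^2}{6}\ln\frac{3+\mu}{3}\right].
\end{equation}
Put $L_1=\ln\mu$, $L_2=\ln\frac{1+\mu}{2}$, and $L_3=\ln\frac{3+\mu}{4}$.
Iteration yields
\begin{equation}\label{chi1}
8\pi\chi_1=\frac\Delta\sigma=P+\frac{VP}{2\mu}+\frac{V^2}{8\mu^3}
+\frac{V^2L_1-UVL_2+U^2L_3/6}{2\mu\sigma}-\frac{\kappa\ell P}{2\mu}.
\end{equation}

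To first order in $\psi$,
$\delta D_{xx}=-\sigma^{-1}\int_y(G_{xy}^2-\hat G_{xy}^2)\psi(y)$. If
$\sum_jd_j=\sum_jd_jA_j=0$, then
$\int_0^\infty x^{-2}\sum_jd_je^{-A_jx}dx=\sum_jd_jA_j\ln A_j$. The two
remaining static terms are therefore
\begin{align}
\overline{(\delta D_{xx})^2}&=\frac{4v_0H_1}{(4\pi)^3},&
H_1&=\frac{\mu L_1-(1+\mu)L_2}{\sigma^2},\nonumber\\
\int d^3x\,D^2G^2&=\frac{2H_2}{(4\pi)^3},&
H_2&=\frac{(1+\mu)L_2-(3+\mu)L_3}{\sigma^2}.
\end{align}
Substitution into Eq.~(\ref{master}) gives the three-loop response
${\cal X}=8\pi m\chi$:
\begin{align}
{\cal X}(\sigma)={}&P-\frac U2P^2+\frac{VP}{2\mu}
+V^2\left[\frac1{8\mu^3}+\frac{L_1}{2\mu\sigma}\right]
-UV\left[\frac{P^2}{2\mu}+\frac{L_2}{2\mu\sigma}+2H_1\right]\nonumber\\
&+U^2\left[\frac{P^3}{4}+\frac{L_3}{12\mu\sigma}+H_2
-\frac{\sigma X(\sigma)}{24}\right]-\frac{\kappa\ell P}{2\mu}.\label{main}
\end{align}
The Appendix expresses $X(\sigma)$ through a single quadrature of elementary
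functions.

It remains to find $C'$ and $t_c$. At zero frequency,
\begin{equation}\label{C0}
2{\cal X}(0)=1-\frac U4+\frac V2+\frac7{48}U^2-\frac34UV+\frac34V^2
-\frac{\kappa\ell}{2}.
\end{equation}
Equation~(\ref{Dyson}) gives $(m\xi)^2=1+\kappa/54$ for the second-moment
correlation length. Differentiating $C$ at fixed $u_0$ and $v_0$, we find
\begin{equation}
{\cal N}\equiv16\pi mC'=1-\frac U2+V+\frac7{16}U^2-\frac94UV+\frac94V^2
-\Bigl(\frac{3\ell}{2}+\frac1{54}\Bigr)\kappa .
\end{equation}
For $t_c$, we apply Eq.~(\ref{id}) with $\int S$ in place of ${\cal E}$ and
with $F=s\int(G^{-1}+s)^{-1}S$. The residual is now
$-\frac{u_0}{6}\int(G^{-1}+s)^{-1}{:}S^3{:}$. Thus $R^{-1}(s)$ equals
Eq.~(\ref{Dyson}) at $k=0$ and $\sigma=s$, plus $sU^2J_3(s)/6$, where
$J_3(s)=(4\pi)^2\int g_1g_2g_3/(\sum_iE_i+s)$. Therefore
\begin{equation}\label{T}
{\cal T}\equiv m^2t_c=1+\frac V2+\frac34V^2-\frac{UV}{6}+\frac{J_3}{6}U^2,
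\qquad J_3\equiv J_3(0)=\frac{\sqrt3}{2}-\frac56 .
\end{equation}
The value of $J_3$ is derived in the Appendix.

We renormalize in the massive scheme \cite{Parisi}, with zero-momentum
couplings $u$ and $v$. Only their standard one-loop relation to the bare
couplings is needed. The scaling function is
\begin{equation}\label{Phi}
\Phi(Y)=\frac{2}{\cal N}\left[{\cal X}(0)
-{\cal X}\Bigl(\frac{Y}{2{\cal T}}\Bigr)\right],\qquad
U=u\Bigl(1+\frac34u-3v\Bigr),\quad V=v\Bigl(1+\frac u2-2v\Bigr).
\end{equation}
It is to be expanded to second order in $u$ and $v$ and taken at the fixed
point $u^*,v^*$. Its two-loop part is
\begin{equation}\label{two}
\Phi=\Phi_0\left[1+\frac u4\Phi_0-\frac v2\,\frac{\mu-1}{\mu}\right],\qquad
\Phi_0=\frac{\mu-1}{\mu+1},\qquad\mu=\sqrt{1+Y/2}.
\end{equation}

\subsection{The ordered phase}

Below $T_c$, let $M$ be the exact averaged magnetization. We now set
$m^2=u_0M^2/3=1$ and define $U$, $V$, $P$, and $g_k$ with this mass. The
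leading term of $\chi$ is of order $1/u_0$. The one-loop terms are of orders
$u_0^0$ and $v_0/u_0$, and they can be calculated separately.

For the thermal term, the one-loop equations for $M$ and for the equal-time
correlator $C_k$ in a field $h$ are
\begin{equation}
\dot M=h-\Bigl(r_0+\frac{u_0}{6}M^2+\frac{u_0}{2}\int_kC_k\Bigr)M,\qquad
\dot C_k=2-2\Bigl(k^2+r_0+\frac{u_0}{2}M^2\Bigr)C_k .
\end{equation}
Under $r_0\to r_0-h_E$, linearization gives
\[
\delta\!\int_kC_k=\frac{P}{4\pi}(h_E-u_0M\delta M),\qquad
(1+s)\,\delta M=h+Mh_E-\frac{u_0M}{2}\,\delta\!\int_kC_k .
\]
The energy density changes by $M\delta M+\frac12\delta\int_kC_k$.

For the impurity term, we linearize the noiseless equation about its static
solution $M(1+\eta)$, where $\bar\eta=0$. To first order,
$\eta_k=-g_k\psi_k$. The averaged equation of state is
\[
r_0+\frac{u_0M^2}{6}\bigl(1+3\overline{\eta^2}\bigr)+\overline{\psi\eta}=0 .
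\]
The relaxation operator $-\nabla^2+r_0+\psi+\frac{u_0}{2}M^2(1+\eta)^2$ thus
has the mean mass term $1+v_0\int_kg_k$ and the random potential
$(1-3g_k)\psi_k$. The field $h_E$ acts through the source $M(1+\eta)$. Put
$R_k=1/(E_k+s)$. Second-order perturbation theory gives three corrections:
\begin{itemize}
\item $v_0\int_k[g_k-R_k(1-3g_k)^2]$ to $R^{-1}$;
\item $v_0\int_kR_kg_k(1-3g_k)$ to the vertex $\Theta$ that connects $h_E$ with
the uniform mode;
\item $v_0\int_kR_kg_k^2$ directly to $\chi/M^2$.
\end{itemize}
With $\mu_s=\sqrt{1+s}$ and $P_s=1/(1+\mu_s)$, the integrals are
$4\pi\int_k(g_k-R_k)=\mu_s-1$, $4\pi\int_kR_kg_k=P_s$, and
$4\pi\int_kR_kg_k^2=P_s^2/2$. Adding the thermal and impurity parts, we obtain
\begin{align}
\frac{\chi(s)}{M^2}&=\Theta^2R+\frac U6P+\frac V2P_s^2,\qquad
\Theta=1-\frac U2P+V\Bigl(P_s-\frac32P_s^2\Bigr),\nonumber\\
R^{-1}&=1+s-\frac32UP+V\Bigl(\mu_s-1+6P_s-\frac92P_s^2\Bigr).\label{low}
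\end{align}
The terms in $U$ are the $d=3$ counterpart of the pure-system result of Dengler
and Schwabl \cite{DS,Pawlak23}. The terms in $V$ appear to be new.

\section{Analysis of results and conclusions}

We begin with three checks.

(i) The static relations
$4\pi\overline{G_{xx}}={\rm const}-m(1+\kappa\ell/2)$ and
$dr_0/dm=m(2+U/2-V-\kappa)$ give
${\cal X}(0)=(1-\kappa\ell/2)/(2+U/2-V-\kappa)$. This agrees with
Eq.~(\ref{C0}), which was assembled from different diagrams.

(ii) Equation~(\ref{T}) determines $z=d\ln t_c/d\ln\xi$:
\begin{equation}
z-2=\frac v2+\frac{23}{108}v^2-\frac5{108}uv
+\Bigl(\frac{J_3}{3}-\frac1{162}\Bigr)u^2 .
\end{equation}
In the variables $\tilde u=3u/4$ and $\tilde v=-2v$, the right-hand side is
$-0.25\tilde v+0.05324\tilde v^2+0.03086\tilde u\tilde v+0.00840\tilde u^2$.
This is the known two-loop series \cite{Pz}.

(iii) For $V=0$ and $\sigma\to-1$, the coefficient of $1/\mu$ in
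Eq.~(\ref{main}) is $U^2J_3(-1)/12$. This is exactly the term that moves the
branch point of $\chi$ to twice the position of the pole of $R(s)$, as
required for a two-mode threshold.

The first two terms of Eq.~(\ref{main}) have the same functional form as those
of Ref.~\cite{PPN}. The impurity term differs: Ref.~\cite{PPN} has a logarithm
in $\phi$ and an arctangent in $f$, whereas $VP/2\mu$ is algebraic. The point
can be decided at $u_0=0$, where
$\chi=\overline{(G-\hat G)_{xx}}/2\sigma$ holds exactly. The first-order
correction to $\overline{\hat G_{xx}}$ is the product
$v_0\int_k\hat g_k\int_k\hat g_k^2$. It is algebraic in $d=3$, and a mass
subtraction leaves it algebraic. Below $T_c$, the only $M^2$ term of
Ref.~\cite{PPN} is proportional to $u^*$. The pole $M^2/(1+s)$ and the terms
$M^2V$ of Eq.~(\ref{low}) are absent there.

In the hydrodynamic region, we write $\Phi=aY(1-bY+\dots)$, so that
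$\phi\to a$ and $f\to aby^2$. With the reduced temperature $\tau$, we have
$w_0C'=\nu\tau\,dc^2(0)/d\tau$. This yields two relations among measurable
quantities, with no adjustable parameter:
\begin{equation}
\alpha_s=a\,\frac{\omega^2t_c}{2c^3}\,\nu\tau\frac{dc^2(0)}{d\tau},\qquad
c^2(\omega)-c^2(0)=2b\,c^3t_c\,\alpha_s .\label{rel}
\end{equation}
Let ${\cal X}={\cal X}(0)-c_1\sigma+c_2\sigma^2+\dots$ and
$X=X_0-X_1\sigma+\dots$. Equation~(\ref{main}) gives
\begin{align}
8c_1&=1-\frac U2+\frac32V+\Bigl(\frac{79}{192}+\frac{X_0}{3}\Bigr)U^2
-\frac{21}{8}UV+\frac72V^2-\frac32\kappa\ell,\nonumber\\
16c_2&=1-\frac58U+\frac52V+\Bigl(\frac{1403}{2304}+\frac{2X_1}{3}\Bigr)U^2
-\frac{73}{16}UV+\frac{91}{12}V^2-\frac52\kappa\ell .
\end{align}
By Eq.~(\ref{Phi}), $a=c_1/({\cal N}{\cal T})$ and $b=c_2/(2c_1{\cal T})$.
Using $X_0=0.03360$ and $X_1=0.03527$ from the Appendix, we find
\begin{align}
8a&=1+\Bigl(\frac{X_0}{3}-\frac{J_3}{6}-\frac5{192}+\frac1{324}\Bigr)u^2
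+\frac5{216}uv+\frac{v^2}{54}\nonumber\\
&=1-0.0172u^2+0.0231uv+0.0185v^2,\label{a}\\
\ln4b&=-\frac u8+\frac v2
+\Bigl(\frac{77}{2304}+\frac{2X_1-X_0}{3}-\frac{J_3+\ell}{6}\Bigr)u^2
+\Bigl(\ell-\frac13\Bigr)uv+\Bigl(\frac{11}{24}-\ell\Bigr)v^2\nonumber\\
&=-\frac u8+\frac v2-0.0077u^2-0.0457uv+0.1707v^2 .\label{b}
\end{align}
Both first-order terms cancel in $a$. Its dependence on the universality class
therefore first appears at three loops.

Below $T_c$, $dM/dr_0=-M\Theta(0)R(0)$. Expanding Eq.~(\ref{low}) in $s$ gives
\begin{equation}
\alpha_s=Q\,\frac{w_0\omega^2t_c}{2c^3}\,\frac{(dM/dr_0)^2}{R(0)},\qquad
Q=1-\frac{5u}{96}-\frac v{16},\qquad b^-=1-\frac v{32}.
\end{equation}
Here $b^-$ replaces $b$ in the second of Eqs.~(\ref{rel}). The
Landau--Khalatnikov theory corresponds to $Q=b^-=1$.

The fixed-point couplings are $4\pi u^*=G_4^*$ and $4\pi v^*=-G_{22}^*$ in the
notation of Ref.~\cite{MC}. For the pure system, $G_4^*=23.56$ \cite{CPRV}.
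For the disordered one, $(G_4^*,G_{22}^*)$ equals $(43.3,-6.2)$ from Monte
Carlo data \cite{MC} and $(38.0,-4.5)$ from six-loop series \cite{PV}. The
table lists the results of direct substitution, without resummation.

\begin{table}[h]
\caption{Universal amplitudes of the hydrodynamic region.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $u^*$ & $v^*$ & $a$, 2 loops & $a$, 3 loops & $b$, 2 loops & $b$, 3 loops
 & $Q$ & $b^-$\\ \hline
Pure & 1.875 & 0 & 0.125 & 0.117 & 0.198 & 0.193 & 0.90 & 1.00\\
Disordered \cite{MC} & 3.45 & 0.49 & 0.125 & 0.105 & 0.208 & 0.183 & 0.79 & 0.98\\
Disordered \cite{PV} & 3.02 & 0.36 & 0.125 & 0.109 & 0.205 & 0.186 & 0.82 & 0.99\\
\end{tabular}
\end{ruledtabular}
\end{table}

The three-loop term lowers $a$ by $6\%$ in the pure system and by
$13$--$16\%$ in the disordered one. Defects also roughly double the deviation
of $Q$ from unity. At equal $t_c$, the ratio of dispersion to attenuation is
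about five times larger below $T_c$ than above it in both systems. The effect
of defects on $b$ is small and changes sign between two and three loops, so its
sign should not be regarded as settled.

These results have the usual limits of perturbation theory. The series are
asymptotic, so the table contains estimates without rigorous error bars.
Rare-region effects \cite{HF} are not included. The ordered phase is treated to
one loop only. Finally, Eq.~(\ref{Phi}) is an expansion at fixed $y$, suited to
the hydrodynamic and crossover regions, and it is not uniform as $y\to\infty$.
In that limit, dynamic scaling gives the known law
$\alpha_s\propto\omega^{1-\alpha/z\nu}$, whose amplitude is not calculated
here.

Equations~(\ref{rel}) can be tested by combining ultrasonic data with an
independent measurement of $t_c$. A comparison of pure and diluted uniaxial
magnets would then probe the effect of defects on a universal amplitude, in
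addition to their effect on the exponents.

\appendix
\section{The dynamic integrals}

\emph{Arbitrary frequency.} Define
\begin{equation}
J(m_1,\dots,m_4;\zeta)=(4\pi)^3\!\int
\frac{1}{\prod_i(k_i^2+m_i^2)\,\bigl[\sum_i(k_i^2+m_i^2)+\zeta\bigr]} .
\end{equation}
The identity $\sigma g\hat g=g-\hat g$ turns Eq.~(\ref{X}) into
\begin{equation}
\sigma^2X=16J(1,1,1,1;2\sigma)+12J(\mu,\mu,1,1;0)
+\bigl[4\sigma(\partial_{m_1^2}-\partial_\zeta)-28\bigr]J(\mu,1,1,1;\sigma).
\end{equation}
Let $N$ be the standard normal distribution function, $\vartheta=\sqrt{2t}$,
and $K=e^{-x^2/4t}/\sqrt{4\pi t}$. In coordinate space,
\begin{equation}
J=\int_0^\infty\!dt\,e^{-\zeta t}\int_0^\infty\!\frac{dx}{x^2}\,e_1e_2e_3e_4,
\qquad e_i=p_i^+-p_i^-,\qquad
p_i^\pm=e^{\mp m_ix}N(\pm x/\vartheta-m_i\vartheta).
\end{equation}
These functions satisfy
\begin{equation}\label{der}
t\,\partial_te_i=-xKe^{-m_i^2t},\qquad
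\partial_{m_i}e_i=-x(p_i^++p_i^-),\qquad
\partial_xp_i^\pm=\mp m_ip_i^\pm\pm Ke^{-m_i^2t}.
\end{equation}
By the first relation and an integration by parts,
\[
\partial_\zeta(\zeta J)=\sum_i\Xi_i\Bigl(\sqrt{m_i^2+\zeta}\Bigr),\qquad
\Xi_i(\rho)=\int_0^\infty\!dt\,e^{-\rho^2t}\int_0^\infty\!\frac{dx}{x}\,
K\prod_{j\ne i}e_j .
\]
Each $\Xi_i$ is homogeneous of degree $-1$ in $\rho$ and the masses. Euler's
relation and the second of Eqs.~(\ref{der}) then give
$\partial_\rho(\rho\Xi_i)=\Psi_i$. For $i=4$,
\begin{equation}
\Psi_4=\frac12\sum_{\epsilon_j=\pm}\epsilon_1\epsilon_2\epsilon_3\,\lambda\,
L_\epsilon,\qquad
L_\epsilon=\int_0^\infty\!dt\,e^{-\rho^2t}\int_{-\infty}^\infty\!dx\,
K\prod_{j=1}^3p_j^{\epsilon_j},
\end{equation}
where $n_j=\epsilon_jm_j$ and $\lambda=n_1+n_2+n_3$. Integrating twice, we
obtain the single quadrature
\begin{equation}
J=\frac2\zeta\sum_{i=1}^4\Bigl[\Omega_i\bigl(\sqrt{m_i^2+\zeta}\bigr)
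-\Omega_i(m_i)\Bigr],\qquad
\Omega_i(\rho)=\int_0^\rho(\rho-\rho')\Psi_i(\rho')\,d\rho' .
\end{equation}

We now show that $L_\epsilon$ is elementary. After a shift of $x$, its inner
integral equals
$e^{\lambda^2t}\langle\prod_jN(\epsilon_j[Z-(\lambda+n_j)\vartheta])\rangle$,
where $Z$ is standard normal. Integrate by parts in $\vartheta$. The boundary
term and the three remaining integrals are probabilities that three centered
Gaussian variables are all positive. Such a probability equals
$\frac18+\frac1{4\pi}\sum\arcsin(\text{correlation})$ \cite{Plackett}.

For $\{i,j,l\}=\{1,2,3\}$, put
$\varkappa_i^2=2\rho^2+2m_i^2-(n_j+n_l)^2$, $\beta_j=3n_j+n_l$, and
$\beta_l=3n_l+n_j$. In the $i$th integral, the three variables are $\vartheta$,
with variance $2/\varkappa_i^2$, together with
$\epsilon_j(Z/\sqrt2-\beta_j\vartheta/2)-Z_j$ and its counterpart for $l$. Here
$Z_j$ and $Z_l$ are further independent standard normal variables. The result
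is
\begin{gather}
(\rho^2-\lambda^2)L_\epsilon=\frac18+\frac1{24}\sum_{j<l}\epsilon_j\epsilon_l
-\sum_i\frac{\epsilon_i(\lambda+n_i)}{\varkappa_i}\,O_i,\\
O_i=\frac18+\frac1{4\pi}\Biggl[\epsilon_j\epsilon_l
\arctan\frac{\varkappa_i^2+\beta_j\beta_l}
{4\varkappa_i\sqrt{\rho^2+m_1^2+m_2^2+m_3^2}}
-\arctan\frac{\epsilon_j\beta_j}{\sqrt3\varkappa_i}
-\arctan\frac{\epsilon_l\beta_l}{\sqrt3\varkappa_i}\Biggr].\nonumber
\end{gather}
This holds for $\rho>m_1+m_2+m_3$, and for smaller $\rho$ by analytic
continuation.

\emph{Unit masses.} Now $\Psi=3(L_{+++}-L_{++-})$. For two standard normal
variables with correlation $r$, the probability that both exceed $h\ge0$ is
\cite{Owen}
\begin{equation}\label{owen}
\frac1\pi\int_{\sqrt{(1-r)/(1+r)}}^\infty
\frac{e^{-h^2(1+w^2)/2}}{1+w^2}\,dw .
\end{equation}
With this formula, the same integration by parts gives
\begin{align}
(\rho^2-9)L_{+++}&=\frac14-\frac3\pi\int_{1/\sqrt2}^\infty\frac{dw}{1+w^2}
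\Bigl[\frac{\rho^2-1}{2}+\frac43(1+w^2)\Bigr]^{-1/2},\nonumber\\
(\rho^2-1)L_{++-}&=\frac1{12}-\frac1\pi\int_{\sqrt2}^\infty\frac{dw}{1+w^2}
\Bigl[\frac{\rho^2+1}{2}+\frac13(1+w^2)\Bigr]^{-1/2}.
\end{align}
Write $L_{++\pm}=\sum_kl_k^\pm(1-\rho^2)^k$ and
$I_k=\int_{1/\sqrt3}^1(1-w^2)^kdw$. With $l^+_{-1}=1/4$, the coefficients obey
\begin{equation}
8l_k^++l_{k-1}^+=\frac{3\sqrt3}{2\pi}\binom{2k}{k}\Bigl(\frac3{32}\Bigr)^kI_k,
\qquad
l^-_{k-1}=\binom{2k}{k}8^{-k}\Bigl[\frac1{12}
-\frac{\sqrt3}{4\pi}\sum_{j=0}^{k-1}\Bigl(\frac34\Bigr)^jI_j\Bigr].
\end{equation}
They decrease faster than $4^{-k}$. For $k=0,\dots,5$,
\begin{align*}
10^3l_k^+&=12.44106,\ 1.41945,\ 0.21209,\ 0.03619,\ 0.00668,\ 0.00130,\\
10^3l_k^-&=6.26965,\ 0.86382,\ 0.14353,\ 0.02622,\ 0.00507,\ 0.00102 .
\end{align*}

Let $q_n$ and $W_n$ be the $n$th moments in $t$ of
$\int_0^\infty e_1^4\,dx/x^2$ and $\int_0^\infty e_1^4\,dx$, respectively.
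Expanding
$\partial_\zeta(\zeta J)=4\int_0^1\Psi(\eta\sqrt{1+\zeta})\,d\eta$ in $\zeta$
gives
\begin{equation}
q_n=\frac{12\,(2n-1)!!}{2^n(n+1)}\sum_{k\ge n}\frac{(2k)!!}{(2k+1)!!}\,
(l_k^+-l_k^-).
\end{equation}
Put $p=p^+$, $\bar p=p^-$, and $\tilde K=Ke^{-t}$. With integrals over the
whole $x$ axis,
\[
\int p^4=\int\tilde Kp^3,\qquad
2\int p^3\bar p=\int\tilde K(3p^2\bar p-p^3),\qquad
\partial_\vartheta\Bigl(\frac1\vartheta\int p^2\bar p^2\Bigr)
=-4\int\tilde Kp^2\bar p .
\]
The first two follow from the last of Eqs.~(\ref{der}). The third follows by
differentiation after the substitution $x\to\vartheta x$. Since
$\int_0^\infty e_1^4=\int(p^4-4p^3\bar p+3p^2\bar p^2)$, we get
\begin{equation}
W_n=n!\Bigl[3l_n^+-6l_n^-+\frac{24(n+1)}{2n+3}\,l_{n+1}^-\Bigr].
\end{equation}
Numerically, $10^3(q_0,q_1,q_2,q_3)=(79.005,\ 1.2370,\ 0.1257,\ 0.0300)$ and
$10^3(W_0,W_1)=(6.6159,\ 0.4533)$.

\emph{The constants $X_0$ and $X_1$.} Define
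$A_n^k=(4\pi)^3\int g_1^{n+1}g_2g_3g_4/(\sum_iE_i)^k$. Let $B^k$ be the same
integral with numerator $(\sum_ig_i)^2\prod_ig_i$. Since
$A_n^k\propto(m^2)^{1/2-n-k}$, differentiating $A_1^k$ and $A_2^1$ with respect
to $m^2$ gives
\begin{equation}
B^k=(4k+2)A_1^k-16kA_1^{k+1}-4A_2^k,\qquad X_0=B^1,\qquad
X_1=2B^2+20A_2^1-16A_3^1-32A_2^2 .
\end{equation}
Introduce $K_3(t)=(4\pi t)^{-3/2}e^{-x^2/4t-t}$ and
$G_j=\int_t^\infty t'^jK_3(t')\,dt'$. Write
$\{F\}_n=(4\pi)^3\int dt\,t^n\int d^3x\,G_0^3F$. Schwinger's representation
gives
\[
A_n^k=\frac1{n!\,(k-1)!}\sum_j\binom nj(-1)^{n-j}\{G_j\}_{k-1+n-j}.
\]
Integration by parts in $t'$ gives
$G_j=(j-\frac32)G_{j-1}+\frac{x^2}{4}G_{j-2}+t^jK_3$. Scaling in $m$ and the
relation $K_3=-\partial_tG_0$ give
\[
\{G_0\}_n=q_n,\quad\{G_1\}_n=\frac{2n+1}{8}q_n,\quad
\{x^2G_0\}_n=W_n,\quad\{x^2G_1\}_0=\frac38W_0,\quad
\{K_3\}_n=\frac n4q_{n-1}.
\]
Collecting terms, we find
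\begin{align}
X_0&=\frac58q_0-\frac{23}{2}q_1+14q_2-\frac12W_0=0.03360,\nonumber\\
X_1&=\frac38q_0+\frac34q_1-21q_2+\frac{44}{3}q_3+\frac54W_0-3W_1=0.03527 .
\end{align}

\emph{The constant $J_3$.} We have
$J_3=\int dt\int_0^\infty e_1^3\,dx/x\propto m^{-2}$. Differentiating in $m$
and using Eqs.~(\ref{der}), we obtain
$J_3=\frac32\int dt\int(p^3-p^2\bar p)=3\int dt\int\tilde K(p^2-p\bar p)$.
Equation~(\ref{owen}) then gives
\begin{equation}
J_3=\frac2\pi\int_{1/\sqrt3}^\infty\frac{dw}{(1+w^2)(1+3w^2)}
-\frac6\pi\int_{\sqrt3}^\infty\frac{dw}{(1+w^2)(3+w^2)}
=\frac{\sqrt3}{2}-\frac56 .
\end{equation}

\end{document}
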